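\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\ER}{\mathbb{ER}}
\newcommand{\MR}{\mathbb{MR}}
\newcommand{\BPR}[1]{\mathbb{BPR}\langle #1\rangle}
\newcommand{\kR}{k\mathbb{R}}
\newcommand{\KR}{K\mathbb{R}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cJ}{\mathcal J}

\begin{document}
\pagestyle{plain}

\title{A complete criterion for real Johnson-Wilson orientations of vector bundles}
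\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we determine which real vector bundles over a finite complex are $ER(n)$-orientable. This answers a question of Kitchloo and Wilson. There are exactly $n+1$ obstructions. The first two are $w_1$ and $w_2$, and the last lies in the connective theory $\BPR{n-1}$. For $n=2$ the answer is that an odd multiple of the bundle is stably the sum of a string bundle and twice a spin bundle. For $n\geq 2$, Stiefel-Whitney classes do not decide the question.
\end{abstract}

\maketitle

\section{Introduction}

At the prime $2$, the Johnson-Wilson theory $E(n)$ has homotopy
\[
E(n)_*=\Z_{(2)}[v_1,\ldots,v_{n-1},v_n^{\pm1}].
\]
Hu and Kriz \cite{HK} refined it to a $\Z/2$-spectrum $\ER(n)$, a module over Real cobordism $\MR$. Its homotopy fixed points form the real Johnson-Wilson theory $ER(n)$. The first of these theories is $KO_{(2)}$, and a vector bundle is orientable for it exactly when $w_1=w_2=0$, \cite{ABS}. Kitchloo and Wilson \cite{KW} showed that $2^{n+1}$ times any bundle is $ER(n)$-orientable. They ended by asking for a description, in closed form, of the $ER(n)$-orientable bundles. We give one here.

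Throughout, $X$ is a finite connected CW complex with trivial $\Z/2$-action, $V$ is a real vector bundle of rank $r\geq 1$ over $X$, and $X^V$ is the Thom spectrum, shifted to have its bottom cell in degree zero. A {\em Thom class} in a theory $M$ is an element of $M^0(X^V)$ that restricts to $1$ on the bottom cell. If there is one, $V$ is {\em $M$-orientable}.

The answer takes two forms. For the first, let $\alpha$ be the sign representation and put $\rho=1+\alpha$. Let $\BPR{n}$ be the truncated Real Brown-Peterson spectrum, so that $\BPR{n}/v_n=\BPR{n-1}$, and let
\[
\beta_n:\BPR{n-1}\longrightarrow\Sigma^{(2^n-1)\rho+1}\,\BPR{n-1}
\]
be the first $v_n$-Bockstein. For the second, when $V$ is oriented, let $Z(V)\to X$ be the {\em twistor bundle} of oriented orthogonal complex structures on $V\oplus\R^r$, with the involution described in Section 3. Its fibre is $SO(2r)/U(r)$. The mod $2$ cohomology of the fibre is generated by classes $e_j$ of degree $2j$, the halves of the Chern classes.

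\begin{thm}\label{main}
For $n\geq1$ the following are equivalent.
\begin{enumerate}[(i)]
\item $V$ is $ER(n)$-orientable.
\item $V$ is $\BPR{n}$-orientable.
\item $V$ has a $\BPR{n-1}$ Thom class $U$ with $\beta_n(U)=0$.
\item $w_1(V)=0$, and for $1\leq k\leq n$ some class in $\MR^{(2^k-1)\rho}(Z(V))$ restricts to $e_{2^k-1}$ in the mod $2$ cohomology of the fibre.
\end{enumerate}
When these hold, $\beta_n(U)=0$ for every $\BPR{n-1}$ Thom class $U$.
\end{thm}

Put $\omega_0(V)=w_1(V)$. If $\omega_0(V),\ldots,\omega_{k-1}(V)$ vanish, then $V$ has a $\BPR{k-1}$ Thom class $U$, and we put
\[
\omega_k(V)=\beta_k(U)\in\BPR{k-1}^{(2^k-1)\rho+1}(X^V).
\]
Whether this class vanishes does not depend on $U$, and the theorem says:
\[
V\text{ is }ER(n)\text{-orientable}\quad\Longleftrightarrow\quad\omega_0(V)=\omega_1(V)=\cdots=\omega_n(V)=0.
\]
The class $\omega_1$ is $w_2$. So each step up in height costs one new obstruction, and that obstruction lies in a theory of the previous height.

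\begin{cor}\label{cor}
Suppose that $V$ is $ER(n)$-orientable.
\begin{enumerate}[(i)]
\item $V$ is $ER(k)$-orientable for $1\leq k\leq n$, and $w_i(V)=0$ for $0<i<2^{n+1}$.
\item If the rank of $V$ or the dimension of $X$ is less than $2^{n+1}$, then $V$ is $\MR$-orientable, and so $ER(k)$-orientable for all $k$.
\end{enumerate}
\end{cor}

For $n=2$ we evaluate the obstruction. Write $\lambda=p_1/2$ for the generator of $H^4(BSpin;\Z)$.

\begin{thm}\label{two}
$V$ is $ER(2)$-orientable if and only if $V$ is spin and an odd multiple of $\lambda(V)$ equals $p_1(W)$ for some spin bundle $W$ over $X$. Equivalently, an odd multiple of $V$ is stably isomorphic to $W\oplus W\oplus S$, with $W$ spin and $S$ string.
\end{thm}

On the basis of work of Kriz and Sati \cite{KS}, it is suggested in \cite{KW} that the condition for $n=2$ should be $w_1=w_2=w_4=0$. This is right when $\dim X\leq 8$, but it fails in general, and adding further Stiefel-Whitney classes does not repair it.

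\begin{thm}\label{no}
For every $d$ there is a vector bundle $V$ over a finite complex such that $w_i(V)=0$ for all $i>0$, the sphere bundle of $V$ is stably fibre homotopy trivial over the $d$-skeleton, and $V$ is not $ER(n)$-orientable for any $n\geq2$.
\end{thm}

In particular, for $n\geq2$, orientability is not equivalent to the vanishing of any finite list of ordinary characteristic classes.

\begin{remark}\label{others}
In all of these statements $ER(n)$ may be replaced by the fixed points $E_n^{h\Z/2}$ of a Lubin-Tate theory, and $ER(2)$ by $TMF_0(3)_{(2)}$; see Proposition \ref{ideal}. Theorem \ref{main} also holds with the involutions forgotten, that is, for $E(n)$, $BP\langle n\rangle$ and $MU$. It then extends the spin$^c$ condition to all heights. For $n=2$ it gives Devalapurkar's string$^h$ condition, localized at $2$ (Theorem \ref{complex}). Devalapurkar proved that this condition is sufficient for $tmf_1(3)$-orientability; see Debray and Yu \cite{DY}.
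\end{remark}

\begin{remark}
Earlier work at arbitrary height gives sufficient conditions, by orienting multiples of a bundle: see \cite{KW}, \cite{KLW} and \cite{BC}. At an odd prime $p$ and height $p-1$, Chatham \cite{Ch} found a criterion for spaces with cells in degrees divisible by $2p-2$.

Our proof uses Wilson's splitting theorem \cite{Wi}, in the Real form due to Kitchloo and Wilson \cite{KWsplit}. It also borrows from the theory of quadratic forms. Condition (iv) is modelled on Vishik's $J$-invariant \cite{Vi}. The fact that only the $e_j$ with $j<2^n$ matter at height $n$ is a form of the calculation of the algebraic Morava $K$-theory of $SO_m$ in \cite{GLPS}. The work of Sechin and Semenov \cite{SS} on Morava motives of quadrics is an algebraic relative of Theorem \ref{main}. The idea behind Theorem \ref{no} is Hovey's, \cite[Proposition 2.3.2]{Ho}.
\end{remark}

In Section 2 we translate orientability into a statement about an invariant ideal of $MU^*$. In Section 3 we build Thom classes out of classes on the twistor bundle. Section 4 supplies those classes, and finishes the proof of Theorem \ref{main}. Section 5 treats Stiefel-Whitney classes, and Section 6 the case $n=2$.

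\section{Thom classes and invariant ideals}

All spectra are localized at $2$. Equivariant cohomology always means Borel cohomology,
\[
M^{\star}(Y)=[E\Z/2_+\wedge Y,\Sigma^\star M]^{\Z/2}
\]
for a $\Z/2$-spectrum $Y$, so an equivariant map that is an underlying equivalence counts as an equivalence. For $\MR$ and $\ER(n)$ this agrees with the genuine theory, by the completeness results of \cite{HK}.

We need the following standard facts, also from \cite{HK}. The forgetful map $\pi_{k\rho}\MR\to\pi_{2k}MU$ is an isomorphism, and $\pi_{k\rho-1}\MR=0$. A Real vector bundle of rank $r$, in the sense of Atiyah, has an $\MR$ Thom class in degree $r\rho$ and Chern classes $c_i$ in degrees $i\rho$. Finally, $\MR^{*\rho}(\MR)\cong MU^{2*}(MU)$, so the Landweber-Novikov operations lift to $\MR$. We give an element of $MU^*$ and its lift to $\MR^{*\rho}$ the same name.

Write $MU_*=\Z_{(2)}[x_1,x_2,\ldots]$, where $x_{2^k-1}=v_k$ is the Hazewinkel generator and the other $x_i$ generate the kernel of Quillen's map $MU_*\to BP_*$. Put $I_0=0$, $I_k=(2,v_1,\ldots,v_{k-1})$, and $d_k=2^k-1$. Let $\B_n=\BPR{n}$ be the $\MR$-module obtained by killing all the generators except $v_1,\ldots,v_n$. Thus $\B_0$ represents ordinary Borel cohomology with $\Z_{(2)}$ coefficients. There are cofibrations of $\MR$-modules
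\begin{gather}
\Sigma^{d_n\rho}\,\B_n\xrightarrow{\ v_n\ }\B_n\longrightarrow\B_{n-1},\label{cof1}\\
\Sigma^{d_n\rho}\,\B_{n-1}\xrightarrow{\ v_n\ }\B_n/v_n^2\longrightarrow\B_{n-1}\xrightarrow{\ \beta_n\ }\Sigma^{d_n\rho+1}\,\B_{n-1},\label{cof2}
\end{gather}
and the second defines $\beta_n$. The proof of Theorem \ref{main} uses no ring structure on $\B_n$.

Fix a metric on $V$, a base point of $X$, and an orthonormal frame of $V$ at that point. The frame gives the bottom cell $S^0\to X^V$.

\begin{defn}
The ideal $\fa(V)\subset MU^*$ is the image of the restriction map $\MR^{*\rho}(X^V)\to\MR^{*\rho}(S^0)=MU^{2*}$.
\end{defn}

This ideal is invariant under the Landweber-Novikov operations. If it is non-zero then $w_1(V)=0$, because an orientation reversing loop would give $c=-c$ for all $c\in\fa(V)$.

Say that a $\Z/2$-spectrum $\E$ is {\em Real Landweber exact of height $n$} if there is a graded $MU^*$-algebra $E^*$ with $I_nE^*\neq E^*=I_{n+1}E^*$, and a natural isomorphism
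\[
\E^{*\rho}(Y)\cong\MR^{*\rho}(Y)\otimes_{MU^*}E^*
\]
for finite spectra $Y$. By Hill and Meier \cite{HM}, every form of $\ER(n)$ is an example, and so is $TMF_1(3)_{(2)}$ for $n=2$. By Hahn and Shi \cite{HS}, so are the Lubin-Tate theories of height $n$.

\begin{prop}\label{ideal}
If $\E$ is Real Landweber exact of height $n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $V$ is $\E$-orientable.
\item $\fa(V)$ is not contained in $I_n$.
\item $\fa(V)$ contains a power of $I_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The image of $\E^{*\rho}(X^V)$ in $E^*$ is $\fa(V)E^*$, so (i) says that $\fa(V)E^*=E^*$. Hence (iii) implies (i), and (i) implies (ii).

Suppose that $c\in\fa(V)$ is homogeneous and not in $I_n$. The Landweber-Novikov operations on $c$ generate a finitely generated invariant ideal $\mathfrak b\subset\fa(V)$. By Landweber's filtration theorem \cite{La1}, \cite{La2}, $MU^*/\mathfrak b$ has a finite filtration whose quotients are shifts of modules $MU^*/I_k$. Each of these $I_k$ contains $c$, so each $k$ exceeds $n$. A power of $I_{n+1}$ therefore annihilates $MU^*/\mathfrak b$, which gives (iii).
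\end{proof}

\section{The twistor bundle}

In this section $V$ is oriented, compatibly with the chosen frame. An orientation preserving isometry $\phi:V_x\to\R^r$ gives a complex structure
\[
J_\phi(v,w)=(-\phi^{-1}w,\phi v)
\]
on $V_x\oplus\R^r$. Let $Z=Z(V)$ be the space of pairs $(x,J)$, where $J$ is an orthogonal complex structure on $V_x\oplus\R^r$ in the component of the $J_\phi$. Put $\tau(v,w)=(v,-w)$, and let $\Z/2$ act on $Z$ by $J\mapsto-\tau J\tau$. The $J_\phi$ are fixed points. The one that comes from the chosen frame is the base point of $Z$.

The pullback of $V\oplus\R^r$ to $Z$ has a tautological complex structure, and $\tau$ is an antilinear lift of the involution. This is a Real bundle $\xi$ of rank $r$, with underlying $\Z/2$-bundle $V\oplus r\alpha$. Its Thom spectrum is $\Sigma^{r\rho}Z^V$. So, after pullback to $Z$, the bundle $V$ always has a Thom class
\[
U_\xi\in\MR^0(Z^V).
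\]
The problem is to bring this class down to $X$.

Let $\Gamma=\Gamma_r=SO(2r)/U(r)$ be the fibre over the base point of $X$. Sending $J$ to its $i$-eigenspace identifies $\Gamma$ with a component of the variety of maximal isotropic subspaces of $\C^{2r}$. The involution becomes conjugation with respect to the real form $\R^r\oplus i\R^r$, on which the quadratic form is split. The Schubert cells are therefore defined over $\R$, and each is a representation $j\rho$. Since $\pi_{*\rho-1}\MR=0$, we get $\MR^{*\rho}(\Gamma)=MU^{2*}(\Gamma)$, and any homogeneous $MU^*$-basis of this is a basis of $\MR^\star(\Gamma)$ over $\MR^\star$.

In the integral cohomology of $\Gamma$, the class $c_j(\xi)$ is divisible by $2$ for $j>0$. Let $e_j$ be the mod $2$ reduction of $c_j(\xi)/2$. Then $e_j=0$ for $j\geq r$, and (see \cite{MT})
\[
H^*(\Gamma;\F_2)=\F_2[e_1,\ldots,e_{r-1}]/(e_j^2-e_{2j}).
\]
Over $\Gamma$ the frame trivializes $V$ and gives a second Thom class $U_0$. Define $g\in MU^0(\Gamma)$ by $U_0=g\,U_\xi$.

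Make $\F_2[v_k]$ an $MU^*$-algebra by killing the other generators. Because $MU^*(\Gamma)$ is free, multiplication by $v_k$ embeds $H^*(\Gamma;\F_2)$ in $MU^*(\Gamma)\otimes_{MU^*}\F_2[v_k]/(v_k^2)$.

\begin{lemma}\label{formula}
For $i,k\geq1$, we have
\[
g=1+v_k\,e_{d_k},\qquad c_i(\xi)=v_k\,e_{i+d_k}
\]
in $MU^*(\Gamma)\otimes_{MU^*}\F_2[v_k]/(v_k^2)$. Also, $Sq^{2i}e_j=\binom{j}{i}e_{i+j}$.
\end{lemma}

\begin{proof}
The involution plays no part here. The classes $g-1$ and $c_i(\xi)$ vanish in mod $2$ cohomology, so each is $v_k$ times a mod $2$ class, which we must identify. Everything is compatible with the inclusions $\Gamma_r\subset\Gamma_{r+1}$. We may therefore take $r=s(N+1)$, with $s$ even and with $s$ and $N$ large.

Define $\iota:(\C P^N)^s\to\Gamma$ by sending $(\ell_1,\ldots,\ell_s)$ to the standard complex structure on $(\C^{N+1})^s$, with its sign reversed on each line $\ell_m$. If $L_m$ are the tautological line bundles, then $\iota^*\xi=\bigoplus_m(\overline L_m\oplus L_m^\perp)$. Write $y_m=c_1(L_m)$ and $\bar y_m=[-1](y_m)$. The Thom class of $\overline L_m$ is that of $L_m$ times the power series $\bar y_m/y_m$, as one sees by restricting to the zero section over $\C P^\infty$. Hence
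\begin{equation}\label{pullback}
\iota^*c(\xi)=\prod_m\frac{1+\bar y_m}{1+y_m},\qquad\iota^*g=\prod_m(\bar y_m/y_m)^{-1}.
\end{equation}

In integral cohomology $\bar y_m=-y_m$, and reducing the first formula mod $4$ shows that $\iota^*e_j=\sum_m y_m^j$. The $e_j$ with $j$ odd generate $H^*(\Gamma;\F_2)$, and the odd power sums are algebraically independent mod $2$. So $\iota^*$ is injective in mod $2$ cohomology, in a range of degrees that grows with $s$ and $N$. The formula for $Sq^{2i}e_j$ follows.

Over $\F_2[v_k]/(v_k^2)$ the formal group law is $y+z+v_k(yz)^{2^{k-1}}$, so $\bar y=y+v_ky^{2^k}$. Now \eqref{pullback} gives
\[
\iota^*c_i(\xi)=v_k\sum_m y_m^{i+d_k},\qquad\iota^*g=1+v_k\sum_m y_m^{d_k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{LH}
Let $S$ be a multiplicative set of homogeneous elements of $MU^*$. If the restriction map $S^{-1}\MR^{*\rho}(Z)\to S^{-1}MU^{2*}(\Gamma)$ is onto, then $\fa(V)$ meets $S$.
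\end{lemma}

\begin{proof}
Put $h^\star(-)=S^{-1}\MR^\star(-)$, and choose classes $b_i\in h^{*\rho}(Z)$ that restrict to a basis of $h^\star(\Gamma)$. The Leray-Hirsch map
\[
\bigoplus_i h^{\star-|b_i|}(X^V)\longrightarrow h^\star(Z^V),\qquad(u_i)\mapsto\sum_i b_iu_i,
\]
is an isomorphism, by induction over the cells of $X$. Write $U_\xi=\sum b_iu_i$, and restrict to the base point of $Z$. This expresses $1$ as an $S^{-1}MU^*$-linear combination of the restrictions of the $u_i$ to $S^0$. These restrictions lie in $S^{-1}\fa(V)$.
\end{proof}

Let $\cJ(V)$ be the image of $\MR^{*\rho}(Z)\to H^{2*}(\Gamma;\F_2)$. It is a subring. It is closed under the $Sq^{2i}$, since these are covered by Landweber-Novikov operations.

\begin{prop}\label{descend}
Suppose that $e_{d_k}\in\cJ(V)$ for $1\leq k\leq n$. Then $\fa(V)$ is not contained in $I_n$. If also $r<2^{n+1}$, then $\cJ(V)=H^*(\Gamma;\F_2)$ and $1\in\fa(V)$.
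\end{prop}

\begin{proof}
The coefficients $\binom{d_k}{i}$ are odd for $0\leq i\leq d_k$. So Lemma \ref{formula} shows that $\cJ(V)$ contains $e_j$ for all $j\leq2^{n+1}-2$. If $r<2^{n+1}$, these are all of the generators. Then $\MR^{*\rho}(Z)\to MU^{2*}(\Gamma)$ is onto by Nakayama's lemma, and Lemma \ref{LH} applies with $S=\{1\}$.

For general $r$, consider the free $\F_2[v_n]$-module $A=MU^*(\Gamma)\otimes_{MU^*}\F_2[v_n]$. Any lifts of the $e_j$ generate it as an $\F_2[v_n]$-algebra. For $j\leq d_n$, choose a lift that comes from $Z$. For $j>d_n$, Lemma \ref{formula} says that $c_{j-d_n}(\xi)/v_n$ is a lift. The Chern classes of the Real bundle $\xi$ also come from $Z$. Hence the image of $\MR^{*\rho}(Z)$ spans
\[
v_n^{-1}A=MU^*(\Gamma)\otimes_{MU^*}K(n)^*
\]
over $K(n)^*=\F_2[v_n^{\pm1}]$.

Let $S$ consist of the homogeneous elements with non-zero image in $K(n)^*$. Then $S^{-1}MU^*$ is a graded local ring with graded residue field $K(n)^*$, and $MU^*(\Gamma)$ is finitely generated. Nakayama's lemma now gives the hypothesis of Lemma \ref{LH}. So $\fa(V)$ meets $S$, and $S$ is disjoint from $I_n$.
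\end{proof}

\section{Lifting classes to Real cobordism}

The remaining implications rest on the Real form of Wilson's theorem, \cite{KWsplit}. We need it at the very top of its range, and we include the short deduction from the non-equivariant theorem.

\begin{thm}\label{wilson}
For a $\Z/2$-CW pair $(Y,A)$, $n\geq0$ and $j\leq d_{n+1}$, the map $\MR^{j\rho}(Y,A)\to\B_n^{j\rho}(Y,A)$ is onto.
\end{thm}

\begin{proof}
After suspending by a multiple of $\rho$ we may assume that $j=d_{n+1}$. Put $P=\Omega^\infty\Sigma^{j\rho}\MR$. We need a section of $\pi:P\to\Omega^\infty\Sigma^{j\rho}\B_n$. Wilson's theorem \cite{Wi} says that the underlying map has a section $\sigma$.

By Ravenel and Wilson \cite{RW1}, the homology of the even spaces in the $\Omega$-spectrum for $MU$ is free, and is generated as a Hopf ring by $MU^*$ and the homology of $\C P^\infty$. So $H_*(P;\Z_{(2)})$ is spanned by the images of maps $(\C P^\infty)^s\to P$. Now $\MR\wedge(\C P^\infty)^s_+$ is a wedge of modules $\Sigma^{i\rho}\MR$, and in particular all these maps may be taken to be equivariant. Choosing a homology basis among the images of the wedge summands, we find that $\MR\wedge P_+$ is also equivalent to a wedge of modules $\Sigma^{i\rho}\MR$. Hence $\MR^{j\rho}(P)\cong MU^{2j}(P)$.

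It follows that $\sigma\pi$ is homotopic to a pointed equivariant map $\epsilon:P\to P$, and that $\epsilon^2\simeq\epsilon$ equivariantly. The telescope of $\epsilon$ then maps equivariantly to $P$. On underlying homotopy groups, this map is the inclusion of the image of $\sigma_*$. Its composite with $\pi$ is therefore an equivalence.
\end{proof}

\begin{cor}\label{inj}
For $n\geq1$ and $j\leq2d_n$, the group $\B_n^{j\rho+1}(Y,A)$ has no $v_n$-power torsion.
\end{cor}

\begin{proof}
By \eqref{cof1}, the kernel of $v_n$ is the image of the boundary map from $\B_{n-1}^{(j-d_n)\rho}(Y,A)$. This map is zero by Theorem \ref{wilson}. Multiplication by $v_n$ lowers $j$, so the argument can be repeated.
\end{proof}

We first use these results to manufacture classes on the twistor bundle.

\begin{prop}\label{classes}
Suppose that $V$ has a $\B_{n-1}$ Thom class $U$ with $\beta_n(U)=0$. Then $w_1(V)=0$, and $e_{d_k}\in\cJ(V)$ for $1\leq k\leq n$.
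\end{prop}

\begin{proof}
The image of $U$ in $\B_0$-cohomology orients $V$. By \eqref{cof2}, $U$ lifts to $(\B_n/v_n^2)^0(X^V)$. By the Thom isomorphism for $\xi$, the pullback of this lift to $Z$ is $f\,U_\xi$ for some $f\in(\B_n/v_n^2)^0(Z)$. We claim that $f$ is the image of a class of the form
\begin{equation}\label{expand}
1+v_1z_1+\cdots+v_nz_n,\qquad z_k\in\MR^{d_k\rho}(Z).
\end{equation}

Since $Z$ is connected, $f-1$ vanishes in $\B_0^0(Z)=\Z_{(2)}$. Suppose that $f-1-\sum_{i<k}v_iz_i$ vanishes in $\B_{k-1}^0(Z)$. If $k<n$, then by \eqref{cof1} its image in $\B_k^0(Z)$ is $v_k$ times an element of $\B_k^{d_k\rho}(Z)$. If $k=n$, then by \eqref{cof2} it is $v_n$ times an element of $\B_{n-1}^{d_n\rho}(Z)$. In both cases Theorem \ref{wilson} lifts that element to a class $z_k$. This proves the claim.

Now restrict to $\Gamma$ and forget the involution. The class $f$ becomes the image of $g$ in $MU^*(\Gamma)\otimes_{MU^*}BP\langle n\rangle^*/(v_n^2)$. For $k\leq n$, reduce the coefficients further to $\F_2[v_k]/(v_k^2)$. Then \eqref{expand} and Lemma \ref{formula} give $1+v_kz_k=1+v_ke_{d_k}$. So $z_k$ restricts to $e_{d_k}$ in $H^*(\Gamma;\F_2)$.
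\end{proof}

Next we pass from the periodic theory to the connective one. Theorem \ref{wilson} concerns spaces, and it is false for Thom spectra in general. However, the obstruction to extending a Thom class over one more cell can be computed in the untwisted cohomology of $X$, where the theorem applies.

\begin{prop}\label{connective}
Suppose that $\fa(V)$ contains a power of $v_n$. Then $V$ is $\B_n$-orientable, and $\B_n^{j\rho+1}(X^V,S^0)$ has no $v_n$-power torsion for $j\leq2d_n$.
\end{prop}

\begin{proof}
Put $h^\star(-)=v_n^{-1}\B_n^\star(-)$. The hypothesis gives a Thom class $T$ in the multiplicative theory $v_n^{-1}\MR^\star(-)$. Since $h$ is a module over this theory, multiplication by $T$ is an isomorphism
\begin{equation}\label{thomiso}
h^\star(Y,*)\cong h^\star(Y^V,S^0)
\end{equation}
for each pointed subcomplex $Y$ of $X$.

We may assume that $X$ has one $0$-cell and pointed attaching maps, and we induct on the number of cells. As $w_1(V)=0$, the bundle is trivial if $\dim X\leq1$, and then Corollary \ref{inj} gives the result. So let $X=Y\cup_\varphi D^m$ with $m\geq2$, and assume the proposition for $Y$. Let $U$ be a $\B_n$ Thom class over $Y$.

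Trivialize $V$ over $D^m$, extending the frame at the base point. Then $\varphi$ induces a map $\tilde\varphi:\Sigma^\infty S^{m-1}_+\to Y^V$. Its restriction to the reduced summand is the attaching map $\psi:S^{m-1}\to Y^V$ of the last cell of $X^V$. Products of reduced classes vanish on $S^{m-1}$, and $\tilde\varphi^*$ sends a Thom class to $1$ plus a reduced class. Hence
\begin{equation}\label{untwist}
\psi^*(zU)=\varphi^*(z)\cdot1,\qquad\psi^*(z'T)=\varphi^*(z')
\end{equation}
for $z\in\MR^\star(Y,*)$ and $z'\in h^\star(Y,*)$. We use this to prove the following statement.

\smallskip
$(*)$ {\em Let $a\in\widetilde\B_n^{j\rho}(S^{m-1})$, with $j\leq2d_n$. If the image of $a$ in $h$-cohomology lies in $\psi^*h^{j\rho}(Y^V,S^0)$, then $a$ lies in $\psi^*\B_n^{j\rho}(Y^V,S^0)$.}
\smallskip

By \eqref{thomiso} and \eqref{untwist}, the image of $a$ lies in $\varphi^*h^{j\rho}(Y,*)$. So the coboundary of $a$ in $\B_n^{j\rho+1}(X,*)$ is $v_n$-power torsion, and it vanishes by Corollary \ref{inj}. Thus $a$ lies in $\varphi^*\B_n^{j\rho}(Y,*)$. By Theorem \ref{wilson}, $a=\varphi^*(z)\cdot1$ for some $z\in\MR^{j\rho}(Y,*)$. By \eqref{untwist}, $a=\psi^*(zU)$. This proves $(*)$.

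Apply $(*)$ to $a=\psi^*U$. The class $T$ is defined over $X$, so $\psi^*T=0$. The image of $a$ in $h$-cohomology is therefore $\psi^*(U-T\cdot1)$, and $U-T\cdot1$ vanishes on $S^0$. We conclude that $\psi^*U=\psi^*y$ for some $y\in\B_n^0(Y^V,S^0)$. Then $U-y$ extends to a Thom class over $X$.

Finally, let $u\in\B_n^{j\rho+1}(X^V,S^0)$ be $v_n$-power torsion. By induction it vanishes on $(Y^V,S^0)$, so it is the coboundary of some $a\in\widetilde\B_n^{j\rho}(S^{m-1})$. Since $u$ vanishes in $h$-cohomology, $(*)$ applies to $a$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{ideal} and \ref{connective} show that (i) implies (ii). The map $\B_n\to\B_{n-1}$ factors through $\B_n/v_n^2$, so (ii) implies (iii). Proposition \ref{classes} shows that (iii) implies (iv). Propositions \ref{descend} and \ref{ideal} show that (iv) implies (i).

Suppose that the conditions hold. Let $U'$ be a $\B_n$ Thom class and let $U$ be any $\B_{n-1}$ Thom class. The difference between $U$ and the image of $U'$ comes from a class in $\B_{n-1}^0(X^V,S^0)$. The boundary of this class under \eqref{cof1} lies in $\B_n^{d_n\rho+1}(X^V,S^0)$ and is killed by $v_n$. It is zero by Proposition \ref{connective}. So $U$ lifts to $\B_n$, and $\beta_n(U)=0$.
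\end{proof}

\begin{remark}\label{forget}
Sections 2, 3 and 4 remain valid, with the same proofs, if all involutions are forgotten and $\rho$ is replaced by $2$. In that case $\beta_n$ is an operation on $BP\langle n-1\rangle$ of degree $2^{n+1}-1$, and the theorem describes the $E(n)$-orientable bundles.
\end{remark}

\section{Stiefel-Whitney classes}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion of (i) follows from Proposition \ref{ideal}. For (ii), note that orientability depends only on the stable class of $V$, and that $V$ is stably equivalent to a bundle of rank at most $\dim X$. So we may assume that $r<2^{n+1}$. Then Theorem \ref{main} and Proposition \ref{descend} give $1\in\fa(V)$.

To prove that $w_i(V)=0$ for $0<i<2^{n+1}$, we may restrict to the $(2^{n+1}-1)$-skeleton, and so again assume that $r<2^{n+1}$. Then $\cJ(V)=H^*(\Gamma;\F_2)$. The Leray-Hirsch theorem therefore applies to the bundle
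\[
\Gamma\longrightarrow E\Z/2\times_{\Z/2}Z\longrightarrow\R P^\infty\times X,
\]
and shows that the cohomology $H^*(X;\F_2)[t]$ of the base injects into that of the total space. Multiplication by $i$ is an isomorphism of real $\Z/2$-bundles $\xi\cong\xi\otimes\alpha$. Since $\xi=V\oplus r\alpha$, this gives
\[
\sum_i w_i(V)(1+t)^r=\sum_i w_i(V)(1+t)^{r-i}
\]
in $H^*(X;\F_2)[t]$. Comparing the terms in $H^i(X;\F_2)[t]$ shows that $w_i(V)=0$ for all $i>0$.
\end{proof}

\begin{remark}
The sum of $2^{n+1}$ copies of the tautological line bundle over $\R P^{2^{n+1}}$ is $ER(n)$-orientable, by \cite{KW} (see also \cite{KLW}), and has $w_{2^{n+1}}\neq0$. So the bounds in Corollary \ref{cor} are sharp, and none of the $\omega_k$ is identically zero.

For $k=1$, the reduced part of $\B_0^{\rho+1}(X)$ is $H^2(X;\F_2)$. Under the Thom isomorphism, $\omega_1$ is thus a non-zero characteristic class of oriented bundles in this group, so it is $w_2$.
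\end{remark}

\begin{proof}[Proof of Theorem \ref{no}]
We may take $d\geq4$. Let $BG$ classify stable spherical fibrations. The map $BSpin\to BG$ lifts to the $3$-connected cover of $BG$. Let $P$ be the $d$-th Postnikov section of that cover. Its homotopy groups are finite and lie in degrees $4$ through $d$. Let $Y$ be the fibre of the map
\[
BSpin\longrightarrow P\times\prod_{k\geq2}K(\Z/2,2^k)
\]
whose remaining components are the classes $w_{2^k}$. Then $Y$ is simply connected and of finite type. The stable bundle $V$ over $Y$ is fibre homotopy trivial on the $d$-skeleton. All the $w_{2^k}(V)$ vanish, so all its Stiefel-Whitney classes of positive degree vanish, by the Wu formula.

The fibre of $Y\to BSpin$ is $\Omega P\times\prod_{k\geq2}K(\Z/2,2^k-1)$. Up to weak equivalence, this is an increasing union of finite Postnikov systems whose homotopy groups are finite and lie in degrees at least $3$. By Ravenel and Wilson \cite{RW2}, $K(\pi,m)$ has the $K(2)$-homology of a point when $\pi$ is finite and $m\geq3$. So the same is true of our fibre, and $Y^V\to MSpin$ is a $K(2)$-equivalence.

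There is no Thom class in $K(2)^0(MSpin)$. Indeed, the first Atiyah-Hirzebruch differential is $v_2$ times the Milnor operation $Q_2$, and on the mod $2$ Thom class $u$ we have $Q_2u=w_7u\neq0$. So there is no Thom class in $K(2)^0(Y^V)$ either. Over each finite skeleton of $Y$ the set of $K(2)$ Thom classes is finite. If all these sets were non-empty, there would be a compatible family, and hence a Thom class over $Y$. So $V$ is not $K(2)$-orientable over some finite skeleton $X$.

If $V$ were $ER(n)$-orientable over $X$ for some $n\geq2$, then $\fa(V)$ would contain a power of $v_2$ by Proposition \ref{ideal}. This would give a $K(2)$ Thom class.
\end{proof}

\section{$ER(2)$-orientations}

The spectrum $\B_1$ is connective Real $K$-theory $\kR$, localized at $2$. It is a ring spectrum, $v_1$ is the Bott class, and \eqref{cof1} is Dugger's cofibration \cite{Du}. Write $H$ for $\B_0$. As $2\rho$ is an oriented representation, $H^{2\rho}(X)=H^4(\R P^\infty\times X;\Z_{(2)})$. This group contains $H^4(X;\Z_{(2)})$, so the boundary map of \eqref{cof1} gives
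\[
\delta:H^4(X;\Z_{(2)})\longrightarrow\kR^{3\rho+1}(X).
\]
We will use the following observation several times. If $Y$ is a pointed $\Z/2$-space whose underlying space is $3$-connected, then $\widetilde H^0(Y)=\widetilde H^\rho(Y)=0$, and $\widetilde H^{2\rho}(Y)$ is the group of invariants in $H^4(Y;\Z_{(2)})$.

\begin{lemma}\label{kernel}
A class $y\in H^4(X;\Z_{(2)})$ has $\delta y=0$ if and only if an odd multiple of $y$ is $p_1(W)$ for some spin bundle $W$ over $X$.
\end{lemma}

\begin{proof}
The space $\Omega^\infty\Sigma^{2\rho}\kR$ has underlying space $BSU_{(2)}$, and $v_1^2$ gives a $2$-local virtual Real bundle over it. By the observation, this bundle has $c_1=0$ in $H^\rho$, and its class $c_2\in H^{2\rho}$ is, up to sign, the image of the fundamental class under $\kR\to H$.

Let $W$ be the universal bundle over a large skeleton of $BSpin$. By the observation, the reduced class of $W\otimes\C$ in $\kR^0$ is divisible by $v_1^2$. The image of the quotient in $H^{2\rho}$ is $\pm c_2(W\otimes\C)=\mp p_1(W)$. So $\delta p_1(W)=0$ for every spin bundle $W$.

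Conversely, suppose that $\delta y=0$, so that $y$ lifts to $\zeta\in\kR^{2\rho}(X)$. After multiplying by an odd integer, we may assume that $v_1^2\zeta\in KO^0(X)_{(2)}$ is the reduced class of a real bundle $W$. Then $c_1(W\otimes\C)=0$ in $H^\rho(X)$, and $c_2(W\otimes\C)=\pm y$ in $H^{2\rho}(X)$. In particular $y=\pm p_1(W)$.

Now reduce mod $2$, to $H^*(X;\F_2)[t]$. If $a_i$ are the Stiefel-Whitney roots of $W$, then the Chern classes of the Real bundle $W\otimes\C$ become the elementary symmetric functions in the $a_i^2+ta_i$. So $w_1(W)$ is the coefficient of $t$ in $c_1$, and $w_2(W)$ is the coefficient of $t^2$ in $c_2$. Both are zero, because $c_1=0$ and $y$ is pulled back from $X$. Thus $W$ is spin, and we fix the sign by replacing $W$ with a stable inverse if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
An $ER(2)$-orientable bundle is spin, by Corollary \ref{cor}. It remains to compute $\omega_2$ for the universal bundle $V$ over a finite skeleton $Y$ of $BSpin(r)$, where $r$ and $\dim Y$ are at least $8$. Let $U\in\kR^0(Y^V)$ be the Atiyah-Bott-Shapiro Thom class, and write
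\[
\beta_2(U)=\omega\,U,\qquad\omega\in\kR^{3\rho+1}(Y).
\]
The class $\omega$ is reduced, since $\beta_2(1)=0$. It is compatible with enlarging $Y$.

The group $KO^1_{Spin(r)}(pt)$ is zero, being a sum of copies of $KO^1(pt)$, $K^1(pt)$ and $KSp^1(pt)$. By the Atiyah-Segal completion theorem \cite{AS}, the inverse system of groups $KO^1(Y)$ is pro-zero. Hence $\omega$ maps to zero in $\KR^{3\rho+1}(Y)=KO^1(Y)_{(2)}$, which means that it is $v_1$-power torsion. The group $\kR^{2\rho+1}(Y)$ has no such torsion, by Corollary \ref{inj}, so $v_1\omega=0$. Thus $\omega$ is the boundary of an element of $\widetilde H^{2\rho}(Y)=\Z_{(2)}\lambda$.

By Lemma \ref{kernel}, $2\,\delta\lambda=\delta p_1=0$. So $\omega$ is either $0$ or $\delta\lambda$. It is not $0$: otherwise $V$ would be $ER(2)$-orientable by Theorem \ref{main}, while $w_4(V)\neq0$. Therefore
\[
\beta_2(U)=\delta(\lambda)\,U
\]
for every spin bundle. Theorem \ref{main} and Lemma \ref{kernel} now give the first statement. An equality in $H^4(X;\Z_{(2)})$ becomes an integral one after multiplication by a further odd number.

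For the second statement, take $k$ odd. Then $kV$ is spin if and only if $V$ is, and $k\lambda(V)=p_1(W)$ says that $\lambda(kV-2W)=0$.
\end{proof}

\begin{remark}
The map $\lambda:BSpin\to K(\Z,4)$ is $8$-connected. If $\dim X\leq8$, every class in $2H^4(X;\Z)$ is therefore $p_1$ of a spin bundle. Since $\lambda$ reduces to $w_4$, the condition of Theorem \ref{two} is then $w_1=w_2=w_4=0$.
\end{remark}

The same argument works without the involution. Let $\delta:H^4(X;\Z_{(2)})\to ku^7(X)_{(2)}$ now denote the non-equivariant boundary map.

\begin{thm}\label{complex}
$V$ is $E(2)$-orientable if and only if it is spin$^c$ and $\delta\lambda(V\oplus L)=0$, where $L$ is any complex line bundle with $V\oplus L$ spin.
\end{thm}

\begin{proof}
We use Remark \ref{forget}. The operation $\beta_1$ is the first $k$-invariant of $ku$, so $\omega_1=W_3$, and an $E(2)$-orientable bundle is spin$^c$. Adding $L$ does not affect $E(2)$-orientability, so we may assume that $V$ is spin. Since $K^1_{Spin(r)}(pt)=0$, the proof of Theorem \ref{two} shows that the universal class $\omega$ is $0$ or $\delta\lambda$. It is not $0$, because $Q_2u=w_7u\neq0$ rules out a $K(2)$ Thom class over $Y$.
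\end{proof}

\begin{remark}
We have kept to finite complexes. For $E_n^{h\Z/2}$ with finite residue field, the Thom classes over a finite complex form a compact set. A bundle over an arbitrary connected CW complex is then orientable exactly when it is orientable over each finite connected subcomplex, so Theorem \ref{main} settles that case too.

The next obstruction, $\omega_3$, lies in $\BPR{2}^{7\rho+1}(X^V)$. It would be interesting to describe its vanishing in terms of elliptic cohomology, as Theorem \ref{two} describes the vanishing of $\omega_2$ in terms of vector bundles.
\end{remark}

\end{document}
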